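\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\rg}{\mathrm{rg}\,}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\title[Nondispersive decay for all powers]{Nondispersive decay for focusing wave equations without conformal invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solution $v_0=c_pt^{-2/(p-1)}$ of
\[ (-\partial_t^2+\Delta_x)v+|v|^{p-1}v=0,\quad x\in\R^d, \]
under nonsymmetric perturbations of its data on a hyperboloid, for all $d\geq2$ and all $p>1$. Above the Strauss exponent, $v_0$ has a $C^1$ stable manifold of finite co-dimension, and we compute this co-dimension exactly. It is zero if and only if $p$ is energy supercritical. At and below the Strauss exponent, only the time translates of $v_0$ converge to $v_0$ in the same norm. For $d\leq6$ and superconformal $p$ up to and including the energy critical power, we also determine the evolution on both sides of the manifold. One side blows up and the other side decays nondispersively.
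\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the focusing wave equation
\begin{equation}\label{eq:main}
(-\partial_t^2+\Delta_x)v(t,x)+|v(t,x)|^{p-1}v(t,x)=0,\quad x\in\R^d,
\end{equation}
where $d\geq2$ and $p>1$. It has the explicit solution
\[ v_0(t,x)=c_pt^{-\alpha},\qquad \alpha=\tfrac{2}{p-1},\qquad c_p^{p-1}=\alpha(\alpha+1), \]
whose decay is dictated by scaling and not by dispersion.

For $d=p=3$, Donninger and Zengino\u{g}lu \cite{DZ} constructed a co-dimension 4 Lipschitz manifold of hyperboloidal data whose evolutions converge to $v_0$. Burtscher and Donninger \cite{BD} obtained co-dimension 1 by admitting all Lorentz boosts of $v_0$ as limits. Both works use conformal invariance to turn decay into blowup. An extension to $p>3$ is suggested in \cite{DZ}, and the nonconformal case is posed as an open question in \cite{BD}. We answer this question for every $d\geq2$ and every $p>1$.

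The answer depends on the position of $p$ relative to
\[ p_M=1+\tfrac4d,\qquad p_C=1+\tfrac4{d-1},\qquad p_E=1+\tfrac4{d-2} \]
(with $p_E=\infty$ if $d=2$) and to the Strauss exponent $p_S<p_C$, the positive root of $(d-1)p^2-(d+1)p-2$. We set
\[ \varrho=\tfrac{d-1}2,\qquad \sigma=\varrho-\alpha,\qquad \theta=\varrho\,\tfrac{p-1}{p+1}. \]
Then $p_M,p_C,p_E$ correspond to $\sigma=-\frac12,0,\frac12$, and $p>p_S$ is equivalent to $\sigma+\theta>0$.

As in \cite{DZ}, data are given on $\Sigma=\{t=\frac12+(\frac14+|x|^2)^{1/2}\}$ and are measured after the Kelvin inversion
\[ T=-\frac{t}{t^2-|x|^2},\qquad X=\frac{x}{t^2-|x|^2},\qquad w^K(T,X)=(t^2-|x|^2)^\varrho w(t,x). \]
This maps $\Sigma$ to $\{-1\}\times B$, where $B$ is the unit ball. We solve Eq.~\eqref{eq:main} in the future domain of dependence $D^+(\Sigma)$ with
\begin{equation}\label{eq:data}
\big((v-v_0)^K,\partial_T(v-v_0)^K\big)\big|_{T=-1}=\mb f=(f,g)\in\mc H:=H^k(B)\times H^{k-1}(B).
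\end{equation}
Here $k=1$ if $d\leq6$ and $p_M<p\leq p_E$, and $k=d+3$ otherwise.

Let $\HH=\{(y^0,\vec y)\in\R^{1+d}:y^0=(1+|\vec y|^2)^{1/2}\}$ be hyperbolic space, with Riemannian measure $dy$. The region $D^+(\Sigma)$ is foliated by the hyperboloids $(t-\frac12,x)=\tau y$, where $y\in\HH$ and $\tau\geq\frac12$. On them we use the scale invariant norm
\[ \|w\|_{(\tau)}:=\tau^\alpha\Big(\int_\HH|w(\tfrac12+\tau y^0,\tau\vec y)|^{p+1}dy\Big)^{\frac1{p+1}}. \]
Observe that $\|v_0\|_{(\tau)}\gtrsim1$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and $p>1$.

\textup{(i)} Suppose $p>p_S$. Define $N$ and $\gamma_*$ by
\[
\begin{array}{c|c|c}
 & N & \gamma_*\\ \hline
p>p_E & 0 & \min\{\sigma,2\sigma-1\}\\
p_C<p\leq p_E & 1 & \sigma\\
p_M<p\leq p_C & d+1 & \sigma+\min\{\theta,\frac12\}\\
p\leq p_M & \frac12(d+1)(d+2) & \sigma+\theta
\end{array}
\]
and let $0<\gamma<\gamma_*$. There is a $C^1$ manifold $\mc M\subset\mc H$ of co-dimension $N$, containing $0$, such that for $\mb f\in\mc M$ the solution of \eqref{eq:main}, \eqref{eq:data} exists on $D^+(\Sigma)$ and satisfies
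\[ \|v-v_0\|_{(\tau)}\lesssim\tau^{-\gamma}\|\mb f\|_{\mc H},\qquad\tau\geq\tfrac12. \]
Conversely, let $\mb f$ be small. If the solution is global and, in the norms of Section \ref{sec:norms}, stays close to $v_0$ and converges to $v_0$ like some negative power of $\tau$, then $\mb f\in\mc M$.

\textup{(ii)} Suppose $p\leq p_S$. If $v$ solves Eq.~\eqref{eq:main} in the sense of distributions inside $D^+(\Sigma)$, and $\|v-v_0\|_{(\tau)}$ is bounded and tends to zero as $\tau\to\infty$, then $v(t,x)=c_p(t+t_0)^{-\alpha}$ for some $t_0\in\R$.
\end{theorem}

When $\mc M$ is a hypersurface, one can ask what it separates. In contrast to the picture found numerically in the cubic case \cite{BZ}, neither side disperses.

\begin{theorem}\label{thm:threshold}
Let $2\leq d\leq6$ and $p_C<p\leq p_E$. Then $\mc M$ divides a neighborhood of $0$ in $\mc H$ into two connected open sets $\mc U_+$ and $\mc U_-$. For $\mb f\in\mc U_+$ the solution blows up in a bounded region of spacetime. For $\mb f\in\mc U_-$ it is global and behaves as follows.

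\textup{(a)} If $p<p_E$, then $\|v-v_*\|_{(\tau)}\lesssim\tau^{-c}$ for some $c>0$, where
\[ v_*(t+\tfrac12,x)=c_pt^{-\alpha}\Phi(|x|/t),\qquad 0<\Phi<1\ \text{on }[0,1),\qquad\Phi(1-)=1, \]
is a second self-similar solution, independent of $\mb f$.

\textup{(b)} If $p=p_E$, there is a constant $\ell_d>0$, with $\ell_3=\frac\pi4$, such that
\[ \Big\|v-\Big(1-\frac{\ell_d}{\log\tau}\,\frac\tau t\Big)v_0\Big\|_{(\tau)}=o\Big(\frac1{\log\tau}\Big). \]
\end{theorem}

We add several comments.
\begin{itemize}
\item Except in Theorem \ref{thm:main}(ii), solutions are understood in the Duhamel sense, in the classes of Section \ref{sec:norms}, where they are unique. Blowup means that the Strichartz norm used there becomes infinite.

\item For $d=3$ the co-dimension is $4$ if $1+\sqrt2<p\leq3$, it is $1$ if $3<p\leq5$, and $v_0$ is asymptotically stable if $p>5$. In the first two ranges $\mc H$ is the data space of \cite{DZ}. The last row of the table occurs only for $d\geq5$.

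\item On $\mc M$, the $L^{p+1}$ average of $v/v_0-1$ over $(t,2t)\times\{|x|<(1-\delta)t\}$ is $O(t^{-\gamma})$ for each $\delta\in(0,1)$. For $d=p=3$ this is the localized Strichartz bound $t^{-\frac12+}$ of \cite{DZ}. We claim no novelty for $p=p_C$, where the problem is equivalent to blowup stability, see \cite{BD,Ost}.

\item Free radiation has size $\tau^{-(\sigma+\theta)}$ in the norm $\|\cdot\|_{(\tau)}$, which explains the role of $p_S$. Part (ii) does not exclude convergence in a weaker, purely interior sense.

\item We do not claim that $\gamma_*$ is always optimal. The condition $d\leq6$ in Theorem \ref{thm:threshold} comes from the local theory in the energy space that we use.
\end{itemize}

The study of $v_0$ as an attractor goes back to Bizo\'n and Zengino\u{g}lu \cite{BZ}. Explicit finite energy solutions of the cubic equation that approach $v_0$ were found in \cite{DN}. For supercritical equations, stable global solutions of self-similar type were obtained in \cite{KS,SSW}. These results are radial and concern profiles that decay at spatial infinity, which excludes $v_0$.

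Our starting point is that the \emph{linearization} of Eq.~\eqref{eq:main} at $v_0$ is Kelvin invariant for every $p$, although the equation itself is not. This yields all instabilities in closed form. The estimates are carried out on $\R\times\HH$, following Tataru's proof \cite{Tat} of the small data theorem of Georgiev, Lindblad and Sogge \cite{GLS}. The spectral problem is reduced to the hypergeometric equation as in \cite{DZ}. After time reversal, Theorem \ref{thm:main}(ii) is related to the rigidity results of Merle and Zaag \cite{MZ}.

Theorem \ref{thm:threshold} rests on a second observation: for $p\leq p_E$, the profile of $v_0$ is an extremal of a \emph{critical} weighted Sobolev inequality. We combine this with the potential well method \cite{PS}, Levine's concavity argument \cite{Lev}, and an ejection argument in the spirit of \cite{NS}.

\subsection{Notations}
We write $y^0=\cosh r$, so that $r$ is the distance from the vertex $o$ of $\HH$. Function spaces and the inner product $(\cdot|\cdot)$ of $L^2$ refer to $\HH$ unless a domain is indicated. We set $Z_\pm=\max\{\pm Z,0\}$ and
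\[ F(Z)=|Z|^{p-1}Z,\qquad \kappa=pc_p^{p-1}=(\alpha+1)(\alpha+2),\qquad \nu=\min\{p,2\}. \]
The symbol $Y^\beta$ stands for a product of $|\beta|$ generators of rotations and Lorentz boosts. These vector fields are Killing fields of $\HH$ of length $O(e^r)$.

\section{Wave equations and hyperbolic geometry}\label{sec:geo}

Let $L=-\Delta_\HH-\varrho^2\geq0$ and $S(s)=\sin(s\sqrt L)/\sqrt L$. Let $\mc V$ be the completion of $C_c^\infty(\HH)$ in the norm $\|L^{1/2}\cdot\|_{L^2}$. The flow of $W_{ss}+LW=0$ is unitary on $\mc E:=\mc V\times L^2$. We use the following known estimates.

\smallskip
(H1) $\mc V\hookrightarrow L^q$ for all finite $q$ with $2<q\leq\frac{2d}{d-2}$, see \cite{MS} or \cite[Proposition 2.5]{SS}.

(H2) For $2<q\leq\frac{2(d+1)}{d-1}$ and $s>0$,
\[ \|S(s)\|_{L^{q'}\to L^q}\lesssim(1+s)(\sinh s)^{-\varrho(1-2/q)}, \]
see \cite{Tat} and also \cite{SiSoWa}. The exponent $\varrho(1-2/q)$ equals $\theta$ for $q=p+1$ and is at most $\theta_*:=\frac{d-1}{d+1}<1$.

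(H3) If $d\leq6$, $p\leq p_E$ and $I=[0,s_0]$ with $s_0\leq1$, then
\[ \|W\|_{L^p(I)L^{2p}}\lesssim s_0^c\big(\|(W,W_s)(0)\|_{\mc E}+\|W_{ss}+LW\|_{L^1(I)L^2}\big), \]
where $c>0$ for $p<p_E$ and $c=0$ for $p=p_E$. For $p=p_E$ this is \cite[Theorem 6.3]{APV} combined with Sobolev embedding, the low frequencies being covered by \cite[Proposition 2.5]{SS}. The other cases follow from (H1) and interpolation.

(H4) $\|(\cosh r)^\varrho z\|_{L^\infty}\lesssim\sum_{|\beta|\leq\lfloor d/2\rfloor+1}\|Y^\beta z\|_{L^2}$, see \cite[Lemma 7.6.1]{Hor}.
\smallskip

In the ball model $X=\vec y/(1+\cosh r)$, set $\Omega_0=(1+\cosh r)^{-1}=\frac12(1-|X|^2)$. Since $L\Omega_0^\varrho=\varrho\Omega_0^{\varrho+1}$, an integration by parts gives
\begin{equation}\label{eq:ball}
\|(\Omega_0^\varrho f,\Omega_0^{\varrho+1}g)\|_{\mc E}^2=\int_B\big(\Omega_0|\nabla f|^2+\varrho f^2+\Omega_0g^2\big)dX
\end{equation}
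for $f,g\in C_c^\infty(B)$. A logarithmic cut-off at $\partial B$ extends this to $H^1(B)\times L^2(B)$. From \eqref{eq:ball}, (H1) and H\"older's inequality we also obtain
\begin{equation}\label{eq:hardy}
\|e^{-\eps r}z\|_{L^2}+\|e^{-\eps r}\nabla z\|_{L^2}\leq C_\eps\|z\|_{\mc V},\qquad\eps>0.
\end{equation}

\section{Derivation of the equations and preliminaries}

\subsection{Similarity coordinates}
Put $\tau=\frac12e^s$ and $Z(s,y)=\tau^\alpha v(\frac12+\tau y^0,\tau\vec y)$. Then $D^+(\Sigma)=\{s\geq0\}$, and Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:Z}
(\partial_s+\sigma)^2Z+LZ=F(Z).
\end{equation}
The solution $v_0$ corresponds to $Z_0=c_p(\cosh r+e^{-s})^{-\alpha}$. As $s\to\infty$ it tends to the static solution $Q=c_p(\cosh r)^{-\alpha}$. We set
\[ V=F'(Z_0)=\frac{\kappa}{(\cosh r+e^{-s})^2},\qquad U=F'(Q)^{1/2}=\frac{\sqrt\kappa}{\cosh r}, \]
and $\mc N(z)=F(Z_0+z)-F(Z_0)-Vz$. We also write $\vec z=(z,z_s+\sigma z)$.

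With $\Omega=(\cosh s+\cosh r)^{-1}$ one has $t^2-|x|^2=\tau/\Omega$, and therefore
\begin{equation}\label{eq:TX}
T+1=\Omega\sinh s,\qquad X=\Omega\vec y,\qquad\tau^\alpha w=\tau^{-\sigma}\Omega^\varrho w^K.
\end{equation}
Let $\phi$ be the free wave in the variables $(T,X)$ with data $\mb f$ at $T=-1$, and let $z_{\mb f}=\tau^{-\sigma}\Omega^\varrho\phi$. Then $\vec z_{\mb f}(0)=2^\sigma(\Omega_0^\varrho f,\Omega_0^{\varrho+1}g)$. For $z=Z-Z_0$, the problem \eqref{eq:main}, \eqref{eq:data} reads
\begin{equation}\label{eq:z}
z=z_{\mb f}+\mb E\big(Vz+\mc N(z)\big),\qquad \mb EG(s):=\int_0^se^{-\sigma(s-s')}S(s-s')G(s')ds'.
\end{equation}

\subsection{Norms}\label{sec:norms}
On $I_n=[n,n+1]$ we define a norm $[z]_n$ for solutions and a norm $[G]_n'$ for sources. There are three cases.

\smallskip
(A) If $p\leq p_C$, then $[z]_n=\|z\|_{L^\infty(I_n)L^{p+1}}$ and $[G]_n'=\|G\|_{L^\infty(I_n)L^{(p+1)/p}}$.

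(B) If $p_C<p\leq p_E$ and $d\leq6$, then
\[ [z]_n=\|\vec z\|_{L^\infty(I_n)\mc E}+\|z\|_{L^p(I_n)L^{2p}},\qquad [G]'_n=\|G\|_{L^1(I_n)L^2}. \]

(C) For all other $p>p_C$ we have $k=d+3$, and we set
\[ [z]_n=\sum_{|\beta|<k}\|Y^\beta\vec z\|_{L^\infty(I_n)\mc E},\qquad[G]_n'=\sum_{|\beta|<k}\|Y^\beta G\|_{L^1(I_n)L^2}. \]

In each case $[z]_n$ controls $\|z(s)\|_{L^{p+1}}$ on $I_n$, by (H1) and, in case (C), by (H4) and \eqref{eq:hardy}. Let $\mc X_\gamma$ be the Banach space with norm
\[ \|z\|_{\mc X_\gamma}^2=\sum_{n\geq0}e^{2\gamma n}[z]_n^2. \]
By (H2), (H3) and the energy inequality,
\begin{equation}\label{eq:duhamel}
[\mb EG]_n\lesssim\sum_{j\leq n}e^{-\gamma(n-j)}[G]_j'
\end{equation}
for all $\gamma<\sigma+\theta$ in case (A), and for $\gamma=\sigma$ in cases (B) and (C).

\section{Linear perturbation theory}

We first exhibit the instabilities. Since $(t^2-|x|^2)^2t^{-2}=T^{-2}$, the linearized equation $w_{tt}-\Delta w=\kappa t^{-2}w$ is invariant under $w\mapsto w^K$. For each polynomial $P$ of degree at most two it has the solution
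\begin{equation}\label{eq:modes}
w^K(T,X)=|T|^{-\alpha-1}\Big(P(X)-\frac{T^2\Delta P}{4\alpha+2}\Big).
\end{equation}
Suppose that the lowest homogeneous part of $P\neq0$ has degree $n$. By \eqref{eq:TX}, $e^{-(1-2\sigma-n)s}\tau^\alpha w$ converges locally uniformly on $\HH$ to a nonzero function. Hence $w$ does not decay relative to $v_0$ if $n\leq1-2\sigma$.

For $p>p_S$ we have $\sigma>-1$, so $1-2\sigma<3$. Let $\mc P\subset\mc H$ be the space of data of the solutions \eqref{eq:modes} with $\deg P\leq1-2\sigma$. Its dimension is the number $N$ in Theorem \ref{thm:main}. We now show that there are no other instabilities.

\subsection{The free evolution}

\begin{lemma}\label{lem:free}
If $p>p_S$ and $\gamma<\gamma_*$, then $\|z_{\mb f}\|_{\mc X_\gamma}\lesssim\|\mb f\|_{\mc H}$.
\end{lemma}

\begin{proof}
In the ball model, the fields $Y$ have polynomial coefficients and $Y\log\Omega_0$ is a polynomial. Thus cases (B) and (C) follow from \eqref{eq:ball}, (H3) and $\gamma<\sigma$.

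In case (A), let $q=p+1$ and fix $s$. In the variables $(T,X)$ the slice is a spacelike graph over $B$. By the energy inequality, the restriction $\bar\phi(X)$ of $\phi$ to it is bounded in $H^1(B)$, uniformly in $s$. By \eqref{eq:TX},
\[ \Omega^{q\varrho}dy=\Omega^{q\theta}\frac{(\cosh s+\cosh r)^2}{1+\cosh s\cosh r}dX. \]
Moreover, $1-|X|\simeq e^s\Omega$, and $|X|+e^{-s}\lesssim e^{r-s}$. Treating $r\leq s$ and $r\geq s$ separately, we find
\begin{equation}\label{eq:freeint}
\|\Omega^\varrho\phi\|_{L^q}^q\lesssim e^{-q\theta s}\int_B\frac{(1-|X|)^{q\theta-1}}{|X|+e^{-s}}|\bar\phi|^qdX.
\end{equation}
If $k=d+3$, then $\phi$ is bounded, and so is the integral.

Let $k=1$. The contribution of $|X|>\frac12$ is bounded. Indeed, for $\theta\geq\frac12$ the weight is bounded there. For $\theta<\frac12$ we have $q<\frac{2(d-1)}{d-2}$, so the trace theorem applies on each sphere. On $|X|<\frac12$ we use H\"older's inequality and $\bar\phi\in L^{2d/(d-2)}(B)$. This leaves the $L^m(B)$ norm of $(|X|+e^{-s})^{-1}$, where $\frac dm=1-q(\theta-\frac12)$, and this norm is $O((1+s)e^{q(\theta-1/2)_+s})$. If $d=2$, we take any $m\in(1,2)$ instead. Altogether,
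\[ \|z_{\mb f}(s)\|_{L^q}\lesssim(1+s)e^{-(\sigma+\min\{\theta,1/2\})s}\|\mb f\|_{\mc H}.\qedhere \]
\end{proof}

\subsection{Spectral analysis}
In this subsection $p>1$ is arbitrary. The operators $A(s)=US(s)U$ are compact on $L^2$ by Rellich's theorem, and they are norm continuous in $s$. Since $U\in L^{d+1}$, (H2) gives $\|A(s)\|\lesssim(1+s)e^{-\theta_*s}$. For $\mu>-\theta_*$ we therefore obtain a bounded operator on $\mc L:=L^2((0,\infty)\times\HH)$ by setting
\[ \mb A_\mu g(s)=\int_0^se^{-\mu(s-s')}A(s-s')g(s')ds'. \]

\begin{proposition}\label{prop:spec}
Let $\mu>-\theta_*$ and $1-\sigma-\mu\notin\N_0$. Then $1-\mb A_\mu$ is injective and has closed range. The co-dimension of the range equals the dimension of the space of polynomials on $\R^d$ of degree less than $1-\sigma-\mu$.
\end{proposition}

\begin{proof}
We complexify. The Laplace transform $\hat A(\zeta)$ is compact and analytic for $\Re\zeta>-\theta_*$. By the Riemann-Lebesgue lemma it tends to zero in norm as $|\zeta|\to\infty$ in $\Re\zeta\geq\mu$. Hence $(1-\hat A(\zeta))^{-1}$ is meromorphic, by the analytic Fredholm theorem. For large real $\zeta$,
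\begin{equation}\label{eq:res}
(1-\hat A(\zeta))^{-1}=1+U(L-U^2+\zeta^2)^{-1}U.
\end{equation}

We restrict to radial multiples of a fixed spherical harmonic of degree $\ell$. The substitution
\[ \psi(r)=(\tanh r)^\ell(\cosh r)^{-\varrho-\zeta}\chi(\tanh^2r) \]
turns $(L-U^2+\zeta^2)\psi=0$ into the hypergeometric equation for $\chi$, with
\[ a=\tfrac12(\zeta+\ell+\sigma-1),\qquad b=\tfrac12(\zeta+\ell+\varrho+\alpha+2),\qquad c=\ell+\tfrac d2. \]
Note that $a+b-c=\zeta$. Let $\psi_0$ and $\psi_1$ correspond to $\chi(x)={}_2F_1(a,b,c;x)$ and $\chi(x)={}_2F_1(a,b,1+\zeta;1-x)$. For $\Re\zeta>0$ we have, as $r\to\infty$,
\[ \psi_0\sim\frac{\Gamma(c)\Gamma(\zeta)}{\Gamma(a)\Gamma(b)}(\cosh r)^{-\varrho+\zeta},\qquad \psi_1\sim(\cosh r)^{-\varrho-\zeta}. \]
This determines the Wronskian. With respect to $(\sinh r)^{d-1}dr$, the resolvent in \eqref{eq:res} thus has the kernel
\[ \frac{\Gamma(a)\Gamma(b)}{2\Gamma(c)\Gamma(1+\zeta)}\,\psi_0(\min\{r,r'\})\,\psi_1(\max\{r,r'\}). \]
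Tested against functions in $C_c^\infty(0,\infty)$, the resulting formula for \eqref{eq:res} extends analytically to $\Re\zeta>-\theta_*$. In this half-plane $\psi_0$ and $\psi_1$ are analytic in $\zeta$ and nontrivial, and $b$ and $1+\zeta$ have positive real parts. The poles are therefore those of $\Gamma(a)$, namely $\zeta=1-\sigma-\ell-2j$ with $j\in\N_0$. They are simple, with residues of rank one.

Summing over spherical harmonics, we see that the poles of $(1-\hat A)^{-1}$ are the points $1-\sigma-n$, $n\in\N_0$, in the half-plane, and that they are simple. The rank of the residue is the number of independent harmonics of degrees $n,n-2,\dots$. This is the dimension of the space of homogeneous polynomials of degree $n$.

By the Paley-Wiener theorem, $1-\mb A_\mu$ is unitarily equivalent to multiplication by $1-\hat A(\zeta)$ on the $L^2$-valued Hardy space of $\Re\zeta>\mu$. It is therefore injective. A function $h$ lies in its range exactly when, at each pole $\zeta>\mu$, the residue annihilates $h(\zeta)$. Since the values of $h$ at finitely many points are arbitrary, the claim follows.
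\end{proof}

\subsection{Estimates for the linearized evolution}
We use the following standard fact. If $\mb P$ and $\mb R$ are bounded operators acting in opposite directions between two Banach spaces, then $1-\mb{RP}$ is Fredholm if and only if $1-\mb{PR}$ is, and their kernels and cokernels have the same dimensions.

\begin{proposition}\label{prop:lin}
Let $p>p_S$ and $0<\gamma<\gamma_*$. The operators $1-\mb EV$ and $1-\mb EU^2$ on $\mc X_\gamma$ are injective and have closed ranges of co-dimension $N$. Moreover, $\mb f\mapsto z_{\mb f}$ is injective on $\mc P$ and
\begin{equation}\label{eq:split}
\mc X_\gamma=\rg(1-\mb EV)\oplus\{z_{\mb f}:\mb f\in\mc P\}.
\end{equation}
\end{proposition}

\begin{proof}
Set $\mb Pz=e^{\gamma s}U^{-1}Vz$ and $\mb Rg=\mb E(e^{-\gamma s}Ug)$. We claim that $\mb P:\mc X_\gamma\to\mc L$ and $\mb R:\mc L\to\mc X_\gamma$ are bounded. In case (A), multiplication by $U$ maps $L^{p+1}\to L^2\to L^{(p+1)/p}$. Furthermore,
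\[ \|S(s)U\|_{L^2\to L^{p+1}}\lesssim(1+s)e^{-\theta s}, \]
by (H1) for $s\leq1$ and by (H2) for $s\geq1$. Together with $V\leq U^2$, this gives the claim. In case (B) it follows from \eqref{eq:hardy} and \eqref{eq:duhamel}. The same holds in case (C) if we temporarily replace $k$ by $1$.

We have $\mb{RP}=\mb EV$ and $\mb{PR}=U^{-2}V\mb A_\mu$ with $\mu=\sigma-\gamma>-\theta_*$. The choice of $\gamma_*$ ensures that $(1-2\sigma,1-2\sigma+\gamma]$ contains no element of $\N_0$. Hence $1-\mb A_\mu$ has index $-N$ by Proposition \ref{prop:spec}. Next, $|U^{-2}V-1|\leq2e^{-s}$. The operator $e^{-s}\mb A_\mu$ is compact, because its kernel is a square integrable function of $(s,s')$ with values in the compact operators. Thus $1-\mb{PR}$ has index $-N$, and it is injective by Gronwall's inequality. The same is then true of $1-\mb EV$.

To restore $k$ in case (C), let $\mc X^j$ be the space defined with $j$ in place of $k$. For $|\beta|\leq j$ we have
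\[ |Y^\beta(Vz)|\lesssim e^{-r}\sum_{|\beta'|<j}\big(|Y^{\beta'}z|+|\nabla Y^{\beta'}z|\big). \]
By \eqref{eq:hardy}, $\mb EV$ maps $\mc X^j$ boundedly into $\mc X^{j+1}$. We apply the fact above to this map and the inclusion $\mc X^{j+1}\subset\mc X^j$, and argue by induction. The proof for $U^2$ in place of $V$ is the same.

Finally, suppose $z_{\mb f}=(1-\mb EV)z$ with $\mb f\in\mc P$ and $z\in\mc X_\gamma$. By uniqueness for the linear equation, $z=\tau^\alpha w$ with $w$ as in \eqref{eq:modes}. Since $z$ decays, $P=0$. A count of dimensions gives \eqref{eq:split}.
\end{proof}

\section{Nonlinear perturbation theory}

\subsection{The nonlinearity}

\begin{lemma}\label{lem:N}
On a small ball whose radius is independent of $n$, the map $\mc N$ is $C^1$ from the norm $[\cdot]_n$ to the norm $[\cdot]_n'$. Its derivative vanishes at $0$ and is H\"older continuous with exponent $\nu-1$, uniformly in $n$.
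\end{lemma}

\begin{proof}
The map $F$ is $C^1$ from $L^{p+1}$ to $L^{(p+1)/p}$ and from $L^pL^{2p}$ to $L^1L^2$, and its derivative has the stated H\"older continuity on bounded sets. For $\sigma\leq\frac12$ we have $0<Z_0\leq Q\in L^{p+1}\cap L^{2p}$. This settles cases (A) and (B).

In case (C), let $\eps=\min\{\sigma,1\}$ and
\[ \|w\|_{\mc A}=\sum_{|\beta|\leq d+2}\|(\cosh r)^{-\alpha-\eps}Y^\beta w\|_{L^2}. \]
Since $\alpha+\eps\leq\varrho$, (H4) gives $\|Y^\beta w\|_{L^\infty}\lesssim\|w\|_{\mc A}$ for $|\beta|\leq\frac{d+2}2$. By the Leibniz rule, $\mc A$ is a Banach algebra. From $|Y^\beta Z_0|\lesssim Z_0\simeq Q$ and \eqref{eq:hardy} we get $\|z/Z_0\|_{\mc A}\lesssim[z]_n$ on $I_n$. Now $\mc N(z)=Z_0^ph(z/Z_0)$, where $h(w)=(1+w)^p-1-pw$ is a convergent power series starting at order two. Since $Z_0^p\simeq(\cosh r)^{-\alpha-2}$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(i)}
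By Lemma \ref{lem:N} and \eqref{eq:duhamel}, the map
\[ \Psi(z,\mb p)=z-\mb E\big(Vz+\mc N(z)\big)+z_{\mb p} \]
is $C^1$ from a neighborhood of zero in $\mc X_\gamma\times\mc P$ to $\mc X_\gamma$. Its derivative at zero is an isomorphism by Proposition \ref{prop:lin}. For small $\mb f\in\mc H$, Lemma \ref{lem:free} and the inverse function theorem allow us to define
\[ (z(\mb f),\mb p(\mb f))=\Psi^{-1}(z_{\mb f}). \]
Since $\mb p(\mb f)=\mb f$ for $\mb f\in\mc P$, the map $\mb p$ is a submersion near zero. Its zero set $\mc M$ is therefore a $C^1$ manifold of co-dimension $N$. For $\mb f\in\mc M$ the function $z(\mb f)$ solves Eq.~\eqref{eq:z}, and $\|z(\mb f)\|_{\mc X_\gamma}\lesssim\|\mb f\|_{\mc H}$. This gives the decay estimate, because $\|v-v_0\|_{(\tau)}=\|z(s)\|_{L^{p+1}}$.

For the converse, let $z$ solve Eq.~\eqref{eq:z}, with $\sup_n[z]_n\leq\eps$ for a small $\eps$, and with $z\in\mc X_{\gamma'}$ for some $\gamma'\in(0,\gamma)$. Then $(1-\mb EV)z\in\mc X_{\gamma''}$, where $\gamma''=\min\{\nu\gamma',\gamma\}$. The complement in \eqref{eq:split} is the same for $\gamma'$ and $\gamma''$, so $z\in\mc X_{\gamma''}$. After finitely many steps we reach $z\in\mc X_\gamma$. Proposition \ref{prop:lin} now yields
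\[ \|z\|_{\mc X_\gamma}\lesssim\|\mb f\|_{\mc H}+\eps^{\nu-1}\|z\|_{\mc X_\gamma}. \]
Thus $z$ is small in $\mc X_\gamma$. Since $\Psi(z,0)=z_{\mb f}$, we conclude that $\mb f\in\mc M$. \qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}
Now $\sigma\leq-\theta<0$. Let $q=p+1$ and
\[ \mb E^*G(s)=\int_s^\infty e^{\sigma(s'-s)}S(s'-s)G(s')ds'. \]
By (H2), $\mb E^*$ maps $L^\infty L^{q'}$ to $L^\infty L^q$ and preserves convergence to zero as $s\to\infty$. By assumption, $Z$ is bounded in $L^q$ and tends to $Q$. We claim that
\begin{equation}\label{eq:adv}
Z=\mb E^*F(Z).
\end{equation}
This holds for $Q$, because $Q\in H^2$ and $\mb E^*$ acts on static functions as $(L+\sigma^2)^{-1}$. Hence $W=e^{\sigma s}(Z-\mb E^*F(Z))$ satisfies $W_{ss}+LW=0$ and $\|W(s)\|_{L^q}=o(e^{-\theta s})$.

Given $G\in C_c^\infty((0,\infty)\times\HH)$, let $\psi$ be the retarded solution of $\psi_{ss}+L\psi=G$. By (H1), $L^{-1/2}G(s)$ is bounded in $L^2$, so $\psi$ and $\psi_s$ are bounded in $L^2$. They are supported in $r\leq s+C$. By H\"older's inequality their $L^{q'}$ norms are $O(e^{\theta s})$. Let $\chi_n(s)=\chi(s-n)$, where $\chi$ is smooth and equals $1$ for $s<0$ and $0$ for $s>1$. Testing the equation for $W$ with $\chi_n\psi$ gives
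\[ \iint WG=-\iint W(2\chi_n'\psi_s+\chi_n''\psi)\to0\qquad(n\to\infty). \]
Thus $W=0$, which proves \eqref{eq:adv}. By Lorentz invariance, \eqref{eq:adv} also holds for the explicit solutions
\[ Z_{a,\lambda}=c_p\big(\cosh\operatorname{dist}(y,a)+\lambda e^{-s}\big)^{-\alpha},\qquad a\in\HH,\quad|\lambda|<1. \]

Fix $\gamma$ with $\max\{-1,\sigma\}<\gamma<0$, so that $L^\infty L^q\subset\mc X_\gamma$. We factor $\mb E^*U^2$ through $\mc L$ as in the proof of Proposition \ref{prop:lin}. The resulting operator on $\mc L$ is the adjoint of $\mb A_{\gamma-\sigma}$. Since $1<1-\gamma<2$, Proposition \ref{prop:spec} shows that $1-\mb E^*U^2$ is Fredholm on $\mc X_\gamma$ with a kernel of dimension $d+1$. Differentiating \eqref{eq:adv}, we see that this kernel is spanned by the derivatives of $Z_{a,\lambda}$ with respect to the parameters at $(o,0)$. Let $\Pi$ be a bounded projection onto it.

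After a translation in $s$, we may assume that $\eps=\|Z-Q\|_{L^\infty L^q}$ is small. The inverse function theorem provides $(a,\lambda)$ at distance $O(\eps)$ from $(o,0)$ such that $z=Z-Z_{a,\lambda}$ satisfies $\Pi z=0$. By \eqref{eq:adv},
\[ \|z\|_{\mc X_\gamma}\lesssim\|(1-\mb E^*U^2)z\|_{\mc X_\gamma}\lesssim\eps^{\nu-1}\|z\|_{\mc X_\gamma}. \]
Hence $Z=Z_{a,\lambda}$, and $a=o$ because $Z\to Q$. So $v$ is a time translate of $v_0$ for large $s$. By \eqref{eq:adv} and Gronwall's inequality, this identity propagates backwards as long as the translate is bounded in $L^q$. The $L^q$ norm of the translate diverges when a singularity is approached, while that of $Z$ is bounded. Hence the identity holds for all $s>0$. \qed

\section{Dynamics off the manifold}

From now on we are in case (B), so $0<\sigma\leq\frac12$. By (H3), Eq.~\eqref{eq:Z} is locally well-posed for perturbations of $Q$ in $\mc E$. A solution continues as long as its $L^pL^{2p}$ norm is finite. For $\sigma<\frac12$ the time of existence depends only on the norm in $\mc E$. The smaller space $\mc E_0=H^1\times L^2$ is preserved by the flow.

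The function $\varphi=Q/\cosh r\in H^2$ is positive and satisfies
\begin{equation}\label{eq:phi}
(L+\sigma^2-U^2)\varphi=-(1-2\sigma)\varphi.
\end{equation}

\subsection{Variational structure}
In the half-space model $\xi\in\R^d_+$ we have $\cosh r=(1+|\xi|^2)/(2\xi_d)$. For $Z\in\R Q+H^1$ put
\[ \qf(Z)=\int_{\R^d_+}\xi_d^{1-2\sigma}|\nabla(\xi_d^{-\alpha}Z)|^2d\xi,\qquad J(Z)=\tfrac12\qf(Z)-\tfrac1{p+1}\|Z\|_{L^{p+1}}^{p+1}. \]
Since $(L+\sigma^2)\xi_d^\alpha=0$, the restriction of $\qf$ to $H^1$ is the quadratic form of $L+\sigma^2$. Thus Eq.~\eqref{eq:Z} reads $Z_{ss}+2\sigma Z_s+J'(Z)=0$. For solutions with $(Z-Q,Z_s)\in\mc E_0$,
\begin{equation}\label{eq:energy}
E:=\tfrac12\|Z_s\|_{L^2}^2+J(Z)\quad\text{satisfies}\quad E'=-2\sigma\|Z_s\|_{L^2}^2.
\end{equation}

We recall the sharp weighted Sobolev inequality, see \cite{BGL} and \cite[Theorem 1.3]{CR}. If $a\geq0$ and $D=d+a>2$, then the quotient $\|\nabla u\|_{L^2}/\|u\|_{L^{2D/(D-2)}}$, with both norms taken in $(\R^d_+,\xi_d^ad\xi)$, is minimized by $u=(1+|\xi|^2)^{-(D-2)/2}$. For $a=1-2\sigma$ we have $D=2\alpha+2$ and $\frac{2D}{D-2}=p+1$. The minimizer is then a multiple of $\xi_d^{-\alpha}Q$. Integration by parts gives $\qf(Q)=\|Q\|_{L^{p+1}}^{p+1}$, so
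\[ \qf(Z)\geq\|Q\|_{L^{p+1}}^{p-1}\|Z\|_{L^{p+1}}^2. \]
In particular,
\begin{equation}\label{eq:well}
\begin{aligned}
J(Z)&\geq0&&\text{if }\|Z\|_{L^{p+1}}\leq\|Q\|_{L^{p+1}},\\
J(Z)&\geq J(Q)&&\text{if }\|Z\|_{L^{p+1}}=\|Q\|_{L^{p+1}}.
\end{aligned}
\end{equation}
Note also that $Z_-\in H^1$ whenever $Z\in Q+H^1$, because $|\nabla Q|\leq\alpha Q$.

\begin{lemma}\label{lem:Qstar}
If $\sigma<\frac12$, there is a radial static solution $Q_*\in Q+H^1$ such that $0<Q_*<Q$, $Q_*/Q\to1$ as $r\to\infty$, and $J''(Q_*)$ is coercive on $H^1$.
\end{lemma}

\begin{proof}
The map $\mc T(Z)=Q+(L+\sigma^2)^{-1}(Z^p-Q^p)$ is order preserving on $0\leq Z\leq Q$. Testing $(L+\sigma^2)\mc T(0)=0$ with $\mc T(0)_-$ shows that $\mc T(0)\geq0$. For small $\eps>0$, \eqref{eq:phi} gives
\[ (L+\sigma^2)(Q-\eps\varphi)-(Q-\eps\varphi)^p=\big(\eps(1-2\sigma)+O(\eps^2)\big)\varphi\geq0, \]
so $\mc T(Q-\eps\varphi)\leq Q-\eps\varphi$. Hence $\mc T^n(0)$ increases to a radial static solution $Q_*\leq Q-\eps\varphi$ in $Q+H^1$. Radial $H^1$ functions are $O(e^{-\varrho r})$ at infinity, so $Q_*/Q\to1$. The maximum principle gives $Q_*>0$.

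The positive function $Q-Q_*$ is annihilated by $L+\sigma^2-\frac{Q^p-Q_*^p}{Q-Q_*}$, so this operator is nonnegative. The quotient is strictly larger than $pQ_*^{p-1}$. Hence $J''(Q_*)=L+\sigma^2-pQ_*^{p-1}$ is nonnegative and injective. Its essential spectrum is $[\sigma^2,\infty)$, so it is coercive.
\end{proof}

For $\sigma=\frac12$ we set $Q_*=Q$. Then $J''(Q_*)\geq0$ by \eqref{eq:phi}. In both cases we split $Z\in Q+H^1$ as $Z=Q_*+u_1-u_2-u_3$, where
\[ u_1=(Z-Q_*)_+,\qquad u_2=Z_-,\qquad u_3=(Q_*-Z_+)_+. \]
We define $K(Z)=J'(Z)(u_1-u_2)$, which is continuous on $Q+H^1$. The next result does not require small data.

\begin{proposition}\label{prop:well}
Let $Z$ be a solution with $\|(Z-Q,Z_s)(0)\|_{\mc E_0}\leq C_0$ and $E(0)\leq J(Q)-\eta$, where $\eta>0$.

\textup{(a)} If $K(Z(0))<0$, which is automatic for $\sigma=\frac12$, then the lifespan of $Z$ is bounded in terms of $\eta$ and $C_0$.

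\textup{(b)} If $K(Z(0))\geq0$, then $Z$ is global and $\|(Z-Q_*,Z_s)(s)\|_{\mc E_0}\leq C_\eta e^{-c_\eta s}$ with $c_\eta>0$.
\end{proposition}

\begin{proof}
We begin with some static estimates. Let $j(\lambda)=J(Q_*+\lambda u_1)+J(\lambda u_2)$ for $\lambda\geq0$. Since $J$ is local, $K(Z)=j'(1)$. Using also $0\leq u_3\leq Q_*$, we get
\begin{equation}\label{eq:j1}
J(Z)-j(1)=J(Q_*-u_3)-J(Q_*)\geq\tfrac12(J''(Q_*)u_3|u_3)\geq0.
\end{equation}
By the convexity of $F$ on $[0,\infty)$, the function $j'(\lambda)/\lambda$ is nonincreasing, and the same holds for each of the two summands of $j$. By \eqref{eq:well}, both summands are nonnegative at $\lambda=0$, and each nonconstant one rises to a maximum of at least $J(Q)$ before it decreases. Evaluating at the first of these maxima, we obtain
\[ \max j\geq J(Q)\qquad\text{unless }u_1=u_2=0. \]

Fix $\beta\in(2,p+1)$. With $g(u)=(Q_*+u)^p-Q_*^p$, homogeneity gives $ug(u)-\beta\int_0^ug\geq-CQ_*^{p+1}$ for $u\geq0$. Therefore
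\begin{equation}\label{eq:super}
\beta j(\lambda)-\lambda j'(\lambda)\geq(\tfrac\beta2-1)\lambda^2\big(\qf(u_1)+\qf(u_2)\big)-C.
\end{equation}

If $K(Z)<0$, the maximum of $j$ is attained in $[0,1)$, where $j'(\lambda)\geq\lambda K(Z)$. Integrating, we find
\begin{equation}\label{eq:Kneg}
-K(Z)\geq2\big(J(Q)-J(Z)\big)\geq2\eta.
\end{equation}
By continuity and \eqref{eq:energy}, both alternatives $K<0$ and $K\geq0$ are thus preserved by the flow. For $\sigma=\frac12$ we have $j(1)<J(Q)=j(0)$, which forces $K<0$.

(a) By \eqref{eq:j1} and \eqref{eq:super}, $-K\geq\beta(J(Q)-J(Z))-C$. A convex combination with \eqref{eq:Kneg} gives
\[ -K\geq(2+\delta)\big(J(Q)-J(Z)\big)-\eta \]
for some $\delta=\delta(\eta)>0$. Put $M=u_1-u_2$ and
\[ \Theta=\|M\|_{L^2}^2+2\sigma\int_0^s\|M\|_{L^2}^2,\qquad \Lambda=\|M_s\|_{L^2}^2+2\sigma\int_0^s\|M_s\|_{L^2}^2. \]
Since $M_s=1_{\{M\neq0\}}Z_s$, the equation and \eqref{eq:energy} yield
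\[ \Theta''=2\|M_s\|_{L^2}^2-2K\geq2\eta+(4+\delta)\Lambda. \]
By Cauchy-Schwarz, $(\Theta'-2\sigma\Theta(0))^2\leq4\Theta\Lambda$. Hence there is $s_0=s_0(\eta,C_0)$ such that $\Theta'\geq1$ and $\Theta\Theta''\geq(1+\frac\delta8)\Theta'^2$ for $s\geq s_0$. Then $\Theta^{-\delta/8}$ is positive, concave and decreasing, so the lifespan is at most $s_0+8\Theta(s_0)/(\delta\Theta'(s_0))$. By convexity, $\Theta(s_0)/\Theta'(s_0)\leq\Theta(0)+s_0$. This proves (a).

(b) Here $\sigma<\frac12$. Suppose $(u_1,u_2)\neq0$, and let $\lambda_1>1$ be the first point with $j(\lambda_1)=J(Q)$. Then $j'(\lambda_1)\geq0$, so $\lambda_1^2(\qf(u_1)+\qf(u_2))\leq C$ by \eqref{eq:super}. Moreover, $\eta\leq j(\lambda_1)-j(1)\leq\frac12\lambda_1^2K$. Consequently,
\[ K\gtrsim\eta\big(\qf(u_1)+\qf(u_2)\big). \]
We also have $j(1)-j(0)\geq\frac12K$. Together with \eqref{eq:j1} and Lemma \ref{lem:Qstar}, this shows that $Z-Q_*$ is bounded in $H^1$ and that
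\[ E-J(Q_*)\simeq\|(Z-Q_*,Z_s)\|_{\mc E_0}^2, \]
with constants depending on $\eta$. In particular, $Z$ is global. Next,
\begin{align*}
-J'(Z)u_3&=-J'(Q_*-u_3)u_3+\qf(u_2,u_3)-(u_2^p|u_3)\\
&\geq c\|u_3\|_{H^1}^2-C\|u_2\|_{H^1}\|u_3\|_{H^1}.
\end{align*}
Hence $\tilde M=u_1-u_2-\delta u_3$ satisfies $J'(Z)\tilde M\geq c\|Z-Q_*\|_{H^1}^2$ if $\delta>0$ is small. Since $|\tilde M|\leq|Z-Q_*|$ and $|\tilde M_s|\leq|Z_s|$,
\[ \partial_s(Z_s|\tilde M)\leq C\|Z_s\|_{L^2}^2-c\|Z-Q_*\|_{H^1}^2. \]
For small $\delta'>0$, the quantity $E-J(Q_*)+\delta'(Z_s|\tilde M)$ is comparable to $E-J(Q_*)$, and by \eqref{eq:energy} it decays exponentially.
\end{proof}

\subsection{Ejection}
Let $\vec\varphi=(\varphi,(1-\sigma)\varphi)$.

\begin{lemma}\label{lem:exit}
For every small $\eps>0$ there are arbitrarily small neighborhoods of $0$ in $\mc H$ that $\mc M$ divides into two connected open sets $\mc U_\pm$ with the following properties. If $\sigma=\frac12$ and $\mb f\in\mc U_-$, then $z=Z-Z_0$ is global and $s\vec z(s)\to-\ell_d\vec\varphi$ in $\mc E$. In all other cases with $\mb f\in\mc U_\pm$, there is a time at which
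\begin{equation}\label{eq:exit}
\big(Z-Q,(\partial_s+\sigma)(Z-Q)\big)=b\vec\varphi+\vec h^0+\vec h^1,
\end{equation}
where $\pm b\simeq\eps$, $\|\vec h^0\|_{\mc E_0}\lesssim\eps^\nu$ and $\|\vec h^1\|_{\mc E}\lesssim\|\mb f\|_{\mc H}$.
\end{lemma}

\begin{proof}
We decompose $\vec z=(z_1,z_2)=b\vec\varphi+\vec h$, where
\[ b=\frac{((1-\sigma)z_1+z_2|\varphi)}{2(1-\sigma)\|\varphi\|_{L^2}^2}. \]
This functional is bounded on $\mc E$ by \eqref{eq:hardy}. By \eqref{eq:phi}, the linear flow with potential $U^2$ preserves the decomposition and multiplies $b$ by $e^{(1-2\sigma)s}$. By Proposition \ref{prop:lin}, the data whose linear evolution lies in $\mc X_\gamma$ form a subspace of $\mc E$ of co-dimension at most one. This subspace is contained in $\{b=0\}$, so the two coincide. Thus $\{b=0\}$ carries an equivalent norm in which the linear flow contracts by $e^{-\gamma s}$.

We use the index $n$ for values at $s=n$. Since $|V-U^2|\lesssim e^{-s}U^2$, Lemma \ref{lem:N} gives, as long as $\vec z_n$ is small,
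\begin{equation}\label{eq:rec}
\begin{gathered}
b_{n+1}=e^{1-2\sigma}b_n+O(e_n),\qquad\|\vec h_{n+1}\|\leq e^{-\gamma}\|\vec h_n\|+O(e_n),\\
e_n=(e^{-n}+\|\vec z_n\|^{\nu-1})\|\vec z_n\|.
\end{gathered}
\end{equation}
Fix a large $n_0$ and consider $n\geq n_0$. While $|b_n|\leq\|\vec h_n\|$, we have $\|\vec h_{n+1}\|\leq e^{-\gamma/2}\|\vec h_n\|$. If this lasts forever, then $\mb f\in\mc M$ by Theorem \ref{thm:main}(i). Otherwise there is a first $n_1\geq n_0$ with $\pm b_{n_1}>\|\vec h_{n_1}\|$, and $\|\vec z_{n_1}\|\lesssim\|\mb f\|_{\mc H}$. By \eqref{eq:rec}, the inequality $\pm b_n>\|\vec h_n\|$ persists as long as $|b_n|\leq\eps$, and during this time $|b_{n+1}|\geq e^{-\gamma/2}|b_n|$. In particular, $\mb f\notin\mc M$.

The sign defines two disjoint open sets $\mc U_\pm$ that cover the complement of $\mc M$. Let $\mb p\in\mc P\setminus\{0\}$. Its linearized evolution satisfies \eqref{eq:rec} with $e_n=e^{-n}\|\vec z_n\|$ and does not decay, so $|b_n|>\|\vec h_n\|$ for some $n\geq n_0$. Hence $\lambda\mb p$ and $-\lambda\mb p$ lie in different sets for small $\lambda>0$. In a neighborhood that $\mc M$ divides into two components, these components are therefore $\mc U_+$ and $\mc U_-$.

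If $\sigma<\frac12$, then $|b_n|$ grows exponentially for $n\geq n_1$ until it exceeds $\eps$.

Let $\sigma=\frac12$, so that $\nu=2$, and put $\omega_n=\|\vec h_n\|/|b_n|$. By \eqref{eq:rec},
\[ \omega_{n+1}\leq e^{-\gamma/2}\omega_n+C(e^{-n}+|b_n|). \]
On $I_n$ we have $z=b_n(\varphi+O(\omega_n+e^{-n}+|b_n|))$ in $L^pL^{2p}$. We insert this into $\|\varphi\|_{L^2}^2b'=((V-U^2)z+\mc N(z)|\varphi)$ and expand $\mc N(b_n\varphi)$, using $\varphi\leq Q$. The result is
\begin{gather*}
\frac1{b_{n+1}}=\frac{1+O(e^{-n})}{b_n}-\frac1{\ell_d}+O(\omega_n+e^{-n}+|b_n|),\\
\frac1{\ell_d}:=\frac{p(p-1)}{2}\,\frac{\int_\HH Q^{p-2}\varphi^3dy}{\int_\HH\varphi^2dy}.
\end{gather*}
The product of the factors $1+O(e^{-n})$ converges. The last error term is less than $1/(2\ell_d)$ after a bounded number of steps, during which $b_n=O(\|\mb f\|_{\mc H})$. Hence a positive $b_n$ eventually exceeds $\eps$. A negative $b_n$ stays small and tends to zero. In that case $\omega_n\to0$ and $nb_n\to-\ell_d$, which proves the first assertion. For $d=3$ we find $1/\ell_3=10\cdot\frac34\cdot\frac{2/15}{\pi/4}=\frac4\pi$.

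In the remaining cases let $n_*$ be the first integer with $|b_{n_*}|>\eps$. As $\mb f\to0$, continuous dependence gives $n_*\to\infty$ and $\max_{n\leq n_*}e^{-n}\|\vec z_n\|\to0$. So for small $\mb f$ we have $e_n\lesssim\eps^\nu$ for all $n\leq n_*$. By \eqref{eq:rec} and its analogue at intermediate times, $\|\vec h(s)\|_{\mc E}\lesssim\eps^\nu$ on $[0,n_*]$. Likewise, $b'-(1-2\sigma)b$ is $O(\eps^\nu)$ in $L^1(I_n)$ for $n<n_*$. Integrating
\[ (\partial_s+\sigma)h_1=h_2-\big(b'-(1-2\sigma)b\big)\varphi \]
shows that $\|h_1(n_*)-e^{-\sigma n_*}h_1(0)\|_{L^2}\lesssim\eps^\nu$. Finally, $(Z_0-Q,\partial_sZ_0)(s)\to0$ in $\mc E_0$. Thus \eqref{eq:exit} holds at $s=n_*$ with $\vec h^1=(e^{-\sigma n_*}h_1(0),0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
Part (b) follows from Lemma \ref{lem:exit}, because $\tau^{\alpha+1}t^{-1}v_0\to\varphi$ in $L^{p+1}$. In the other cases we translate the time in \eqref{eq:exit} to $s=0$.

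Suppose first that $\vec h^1=0$. If $\sigma<\frac12$, then \eqref{eq:phi} gives
\begin{align*}
E-J(Q)&=-\sigma(1-2\sigma)\|\varphi\|_{L^2}^2b^2+o(\eps^2),\\
K(Z)&=-(1-2\sigma)(\varphi|Q-Q_*)\,b+o(\eps).
\end{align*}
If $\sigma=\frac12$, then $J''(Q)\varphi=0$ and $\|Z_s\|_{L^2}\lesssim\eps^2$, so
\[ E-J(Q)=-\frac{\|\varphi\|_{L^2}^2}{3\ell_d}b^3+O(\eps^4). \]
We fix $\eps$ small. Then Proposition \ref{prop:well} applies with some $\eta=\eta(\eps)>0$. Alternative (a) holds if $b>0$, and alternative (b) holds if $b<0$ and $\sigma<\frac12$. It remains to include $\vec h^1$, which is arbitrarily small in $\mc E$ but need not belong to $\mc E_0$.

Let $b>0$, and let $s_1$ be larger than the bound on the lifespan in Proposition \ref{prop:well}(a). Consider the equation for $z=Z-Q$ with the right-hand side replaced by $1_{\{r>R_0\}}(F(Q+z)-F(Q))$. Choose $R_0$, independently of $\eps$, so large that $Q$ is small in $L^{2p}(r>R_0)$. By \eqref{eq:duhamel}, this truncated equation has a global solution for all data of size $O(\eps)$ in $\mc E$. By finite speed of propagation, any solution of Eq.~\eqref{eq:Z} with such data has bounded $L^pL^{2p}$ norm in $\{r>R_0+s,\ s\leq s_1\}$.

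Now multiply $\vec h^1$ by a compactly supported cut-off that equals $1$ for $r\leq R:=R_0+2s_1+1$. If $\mb f$ is small enough, \eqref{eq:hardy} shows that the product can be absorbed into $\vec h^0$. Hence the modified solution blows up before $s_1$, and its norm diverges in $\{r\leq R_0+s\}$. On $\{r<R-s\}$ it agrees with $Z$ as long as both exist. Therefore $Z$ blows up before $s_1$ as well, and it does so in the bounded region $\{r\leq R_0+s,\ s\leq s_1\}$.

Finally, let $b<0$ and $\sigma<\frac12$. By Lemma \ref{lem:Qstar} and $\sigma>0$, the flow linearized at $Q_*$ decays exponentially in $\mc E_0$. It also does so in $\mc E$. Indeed, after subtracting the free evolution we are left with zero data and a source that decays exponentially in $L^2$, by \eqref{eq:hardy}. The estimates of Lemma \ref{lem:N} hold equally with $Q_*$ in place of $Z_0$. Hence all data in some ball around $Q_*$ in $\mc E$ lead to solutions that converge to $Q_*$ exponentially.

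By Proposition \ref{prop:well}(b), the solution with $\vec h^1$ replaced by $0$ stays bounded and enters the concentric ball of half the radius within a time that depends only on $\eta$. By Lipschitz dependence on the data, $Z$ enters the full ball if $\mb f$ is small. This proves part (a), with $\Phi(\tanh r)=Q_*/Q$. \qed

\begin{thebibliography}{99}

\bibitem{APV} J.-P. Anker, V. Pierfelice, and M. Vallarino. The wave equation on hyperbolic spaces. \emph{J. Differential Equations} 252 (2012), 5613--5661.

\bibitem{BGL} D. Bakry, I. Gentil, and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BZ} P. Bizo\'n and A. Zengino\u{g}lu. Universality of global dynamics for the cubic wave equation. \emph{Nonlinearity} 22 (2009), 2473--2485.

\bibitem{BD} A. Y. Burtscher and R. Donninger. Hyperboloidal evolution and global dynamics for the focusing cubic wave equation. \emph{Comm. Math. Phys.} 353 (2017), 549--596.

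\bibitem{CR} X. Cabr\'e and X. Ros-Oton. Sobolev and isoperimetric inequalities with monomial weights. \emph{J. Differential Equations} 255 (2013), 4312--4336.

\bibitem{DZ} R. Donninger and A. Zengino\u{g}lu. Nondispersive decay for the cubic wave equation. \emph{Anal. PDE} 7 (2014), 461--495.

\bibitem{DN} T. Duyckaerts and G. Negro. Global solutions with asymptotic self-similar behaviour for the cubic wave equation. arXiv:2304.09567.

\bibitem{GLS} V. Georgiev, H. Lindblad, and C. D. Sogge. Weighted Strichartz estimates and global existence for semilinear wave equations. \emph{Amer. J. Math.} 119 (1997), 1291--1319.

\bibitem{Hor} L. H\"ormander. \emph{Lectures on Nonlinear Hyperbolic Differential Equations}. Springer, 1997.

\bibitem{KS} J. Krieger and W. Schlag. Large global solutions for energy supercritical nonlinear wave equations on $\R^{3+1}$. \emph{J. Anal. Math.} 133 (2017), 91--131.

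\bibitem{Lev} H. A. Levine. Some additional remarks on the nonexistence of global solutions to nonlinear wave equations. \emph{SIAM J. Math. Anal.} 5 (1974), 138--146.

\bibitem{MS} G. Mancini and K. Sandeep. On a semilinear elliptic equation in $\HH^n$. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 635--671.

\bibitem{MZ} F. Merle and H. Zaag. On the stability of the notion of non-characteristic point and blow-up profile for semilinear wave equations. \emph{Comm. Math. Phys.} 333 (2015), 1529--1562.

\bibitem{NS} K. Nakanishi and W. Schlag. \emph{Invariant Manifolds and Dispersive Hamiltonian Evolution Equations}. European Mathematical Society, 2011.

\bibitem{Ost} M. Ostermann. Stable blowup for focusing semilinear wave equations in all dimensions. \emph{Trans. Amer. Math. Soc.} 377 (2024), 4727--4778.

\bibitem{PS} L. E. Payne and D. H. Sattinger. Saddle points and instability of nonlinear hyperbolic equations. \emph{Israel J. Math.} 22 (1975), 273--303.

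\bibitem{SSW} A. Sanwal, B. Sch\"orkhuber, and D. Wallauch. Stability of global self-similar solutions to the cubic wave equation and the wave maps equation. arXiv:2607.02493.

\bibitem{SS} R. Shen and G. Staffilani. A semi-linear shifted wave equation on the hyperbolic spaces with application on a quintic wave equation on $\R^2$. \emph{Trans. Amer. Math. Soc.} 368 (2016), 2809--2864.

\bibitem{SiSoWa} Y. Sire, C. D. Sogge, and C. Wang. The Strauss conjecture on negatively curved backgrounds. \emph{Discrete Contin. Dyn. Syst.} 39 (2019), 7081--7099.

\bibitem{Tat} D. Tataru. Strichartz estimates in the hyperbolic space and global existence for the semilinear wave equation. \emph{Trans. Amer. Math. Soc.} 353 (2001), 795--807.

\end{thebibliography}

\end{document}
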